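\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ul}{\underline}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gp}{\mathrm{gp}}
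\newcommand{\alg}{\mathrm{alg}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\isocan}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}

\title{On the motives of commutative group stacks and of Chow varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rational motive of any commutative group stack with connected fibres is a symmetric algebra. In characteristic zero we deduce the stable motive of the Chow varieties of every projective variety, and the motive of the stack of perfect complexes on every smooth projective variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
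\tableofcontents

\section*{Introduction}

Fix a finite dimensional noetherian scheme $S$. By a commutative group stack $\cG$ over $S$ we mean any presheaf of abelian groups, or more generally of connective spectra, on smooth $S$-schemes. It has two motives with rational coefficients: the motive $M(\cG)$ of the underlying stack, and the motive $M_1(\cG)$ defined by $\cG\otimes\Q$. We prove that
\[
M(\cG)\isocan\bigoplus_{n\geq0}\Sym^nM_1(\cG)\tag{$*$}
\]
as commutative algebras if and only if $\cG$ has geometrically connected fibres (Theorem \ref{main}). The isomorphism is canonical. Nothing is assumed about representability, smoothness or dimension. We also prove a version for monoids (Theorem \ref{monoid}).

\medskip

The reason for wanting this generality is that groups of algebraic cycles are rarely representable. Divisors are governed by the Picard variety, so the classical K\"unneth decomposition describes the motive of the space of divisors of large degree. Formula $(*)$ gives the answer for cycles of every dimension.

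Let $X$ be a projective variety over an algebraically closed field of characteristic zero. Write $\cC_a$ for the connected components of the Chow variety of effective $r$-cycles on $X$, and $h$ for a linear section of dimension $r$. Let $L_r(X)$ be the effective cover of $M(X)(-r)[-2r]$, with the constant summand of cycles modulo algebraic equivalence removed. Then (Theorem \ref{chow})
\[
\colim_n M(\cC_{a+nh})\cong\Sym L_r(X).
\]
In particular the stable Chow groups of Chow varieties have a Beauville decomposition. When $X$ is smooth and rationally connected and $r=1$, the limit is a sum of Chow motives, whatever the singularities of the $\cC_a$.

If $X$ is smooth of dimension $d$, every component of the stack of perfect complexes on $X$ has the motive (Theorem \ref{perf})
\[
\bigotimes_{r=0}^{d-1}\Sym L_r(X)\ \otimes\ \bigotimes_{i\geq1}\Sym\bigl(M(X)(i)[2i]\bigr).
\]
This is a formula of Atiyah--Bott type in arbitrary dimension.

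\medskip

For abelian schemes, $(*)$ is the work of Beauville, Deninger--Murre and K\"unnemann \cite{Bea,DM,Kun}. Ancona, Enright-Ward and Huber extended it to commutative algebraic groups \cite{AEH}. Our starting point is the theorem of Ancona, Huber and Pepin Lehalleur \cite{AHP}, which covers smooth commutative group schemes and algebraic spaces of finite type over $S$. Iwanari lifted the semiabelian case to $E_\infty$-algebras \cite{Iwa}, and Voevodsky computed the motives of a range of Eilenberg--MacLane spaces through symmetric powers \cite{VoEM}.

The two applications have topological ancestors. The stable homotopy type of Chow varieties was studied by Lawson \cite{Law} and by Friedlander and Mazur \cite{FM}. The topology of the stack of complexes was studied by Blanc \cite{Bla} and Gross \cite{Gro}. For a curve, our last formula is the infinite rank form of the one of Hoskins and Pepin Lehalleur \cite{HPL}. Theorem \ref{monoid} is modelled on the group completion theorem \cite{MS}. Motivic versions such as the one in \cite{BEH} rest on $\A^1$-connectedness, which Chow varieties lack in general; ours needs only connectedness.

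\medskip

The proof in \cite{AHP} reduces to a field, where \cite{AEH} uses the structure theory of algebraic groups. No such theory exists for our $\cG$. Instead we compare the maps from both sides of $(*)$ to a commutative algebra $R$. These are the homomorphisms from $\cG$ to the multiplicative and to the additive group of $R$. A relative form of the nilpotence theorem of Voevodsky and Voisin \cite{VoNil,Voi} shows that such homomorphisms take unipotent, respectively nilpotent, values. The logarithm then identifies the two. The use of a logarithm goes back to Beauville and K\"unnemann. The only geometric input to $(*)$ is the finite dimensionality of the motive of a curve.

We obtain the decomposition, but not the vanishing statements that are expected to accompany it. In particular, Beauville's conjecture on which eigenspaces of the Chow groups are zero remains open.

\subsection*{Organization of the paper}
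Sections \ref{s:stacks} and \ref{s:motives} introduce connected components and the two motives. The main theorems are stated in Section \ref{s:statement} and proved in Section \ref{s:proof}. Sections \ref{s:chow} and \ref{s:perf} treat Chow varieties and perfect complexes. Appendix \ref{a:facts} lists the results on motives that we quote, and Appendix \ref{a:log} constructs the logarithm.

\section*{Conventions}

Schemes are noetherian of finite dimension, and $\Sm/S$ consists of the smooth $S$-schemes of finite type. The letter $k$ denotes an algebraically closed field. We work with $\infty$-categories.

A \emph{stack} over $S$ is a presheaf of spaces on $\Sm/S$. We impose no descent condition, since sheafification does not change motives. A \emph{monoid stack} is a presheaf of $E_\infty$-monoids, and a \emph{group stack} is a presheaf of grouplike $E_\infty$-monoids, that is, of connective spectra. Thus both are always commutative. We write $\cM^\gp$ for the sectionwise group completion.

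The category of \'etale motives with rational coefficients is $\DA(S)$, with unit $\one$. An \emph{algebra} is an $E_\infty$-algebra, and $\Sym E=\bigoplus_n\Sym^nE$ is the free algebra on $E$. We abbreviate $E(i)[2i]$ to $E\{i\}$. Labels such as (A1) refer to Appendix \ref{a:facts}.

\section{Stacks and their components}\label{s:stacks}

\begin{definition}
Let $\cX$ be a stack over $k$. The set $\Pi(\cX)$ is the quotient of $\pi_0\cX(k)$ by the relations $x(t_0)\sim x(t_1)$, where $T\in\Sm/k$ is connected, $x\in\cX(T)$ and $t_0,t_1\in T(k)$.
\end{definition}

A section over $U$ defines a locally constant function from $U$ to $\Pi(\cX)$. For $a\in\Pi(\cX)$, the \emph{component} $\cX_a\subset\cX$ consists of the sections for which this function is constant with value $a$.

For $f:T\to S$, let $f^*$ be the colimit preserving functor on stacks that extends $U\mapsto U\times_ST$. It preserves finite products, because it does so on representables. Hence it preserves monoid stacks and group stacks.

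\begin{lemma}\label{components}
\begin{enumerate}
\item The functor $\Pi$ is left adjoint to the functor sending a set to the constant sheaf. It preserves colimits and finite products.
\item It is invariant under extension of algebraically closed fields.
\item Each $\Pi(\cX_a)$ is a point, and $\coprod_a\cX_a\to\cX$ is an equivalence on connected schemes.
\item For a monoid stack $\cM$ we have $\Pi(\cM^\gp)=\Pi(\cM)^\gp$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map to a constant sheaf is the same as a function on $k$-points that is constant in connected families. This gives the adjunction. For products, move one coordinate at a time. In (2), both functors preserve colimits and they agree on smooth schemes. For (3), a family over a connected base lies in exactly one $\cX_a$. By (1) the adjunction passes to monoids, so both sides of (4) have the same maps to abelian groups.
\end{proof}

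\begin{definition}
A stack $\cX$ over $S$ has \emph{connected fibres} if $\Pi(\bar s^*\cX)$ is a point for every geometric point $\bar s$ of $S$.
\end{definition}

\begin{example}
For a smooth $S$-scheme this means that the geometric fibres are connected. The class of group stacks with connected fibres is closed under finite products and filtered colimits. If it contains $\cG$, it contains the cofibre of any homomorphism $\cH\to\cG$, because that is the realization of $\cG\times\cH^\bullet$. So it contains all classifying stacks and all Deligne $1$-motives. Over $k$ it contains the neutral component $\cG_0$ of every group stack, for instance of $U\mapsto\CH^p(X\times U)$ for smooth $X$.
\end{example}

\section{The motives $M(\cG)$ and $M_1(\cG)$}\label{s:motives}

The motive functor extends to stacks. It is a composite of two symmetric monoidal left adjoints
\[
M:\ \{\text{stacks over }S\}\xrightarrow{\ \Q[-]\ }
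\{\text{presheaves with values in }D(\Q)\}\xrightarrow{\ \rho\ }\DA(S),
\]
where the tensor product in the middle is taken sectionwise. The right adjoint of $\rho$ sends $E$ to the presheaf
\[
U\longmapsto E(U)=\RHom(M(U),E).
\]
We write $\ul E$ for its underlying stack. If $R$ is an algebra in $\DA(S)$, then $R(-)$ is a presheaf of algebras in $D(\Q)$. So $\ul R$ is a monoid stack both under addition and under multiplication.

\begin{definition}
For a group stack $\cG$ put $M_1(\cG)=\rho(\cG\otimes\Q)$. Let
\[\alpha:M(\cG)\longrightarrow M_1(\cG)\]
be induced by the summation map $\Q[\cG]\to\cG\otimes\Q$.
\end{definition}

For group schemes these are the objects of \cite[\S2]{AHP}. The motive of a monoid stack $\cM$ is an algebra, and adjunction gives
\begin{align}
\Map_\alg(M(\cM),R)&=\Map_\mon(\cM,(\ul R,\times)),\label{mult}\\
\Map_\alg(\Sym M_1(\cG),R)&=\Map_\mon(\cG,(\ul R,+)).\label{add}
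\end{align}

\begin{lemma}\label{formal}
The functor $\cG\mapsto M(\cG)$ from group stacks to algebras preserves colimits. Both $M$ and $M_1$ commute with pullback.
\end{lemma}

\begin{proof}
By \eqref{mult}, the first functor is left adjoint to the functor of units of $\ul R$. For $f:T\to S$ we have $(f_*E)(U)=E(U\times_ST)$. Passing to left adjoints gives the second claim.
\end{proof}

Now let $S=\Spec k$. Suppose that a motive $E$ has a universal morphism to an object $V\otimes\one$, with $V$ a $\Q$-vector space. Then we write $E^0$ for the fibre of this morphism. The construction commutes with direct sums.

\begin{lemma}\label{neutral}
For a group stack $\cG$ over $k$, the morphism $M_1(\cG)\to\Pi(\cG)_\Q\otimes\one$ is universal and has a section. Moreover $M_1(\cG)^0=M_1(\cG_0)$.
\end{lemma}

\begin{proof}
By (A1) and (A5), the presheaf $(V\otimes\one)(-)$ is the constant sheaf $V$. Therefore
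\[\Hom(M_1(\cG),V\otimes\one)=\Hom(\Pi(\cG),V).\]
Points of $\cG(k)$ whose classes form a basis of $\Pi(\cG)_\Q$ define a section. On connected schemes the cofibre of $\cG_0\to\cG$ is the constant group $\Pi(\cG)$, which gives the last claim.
\end{proof}

\section{Statement of the main theorems}\label{s:statement}

\begin{theorem}\label{main}
Let $\cG$ be a group stack over $S$ with connected fibres.
\begin{enumerate}
\item There is an isomorphism of algebras
\[\varphi:M(\cG)\isocan\Sym M_1(\cG).\]
It is natural in $\cG$ and compatible with pullback and with comultiplication.
\item Its component of degree $n$ is $\frac1{n!}\alpha^{\otimes n}\circ M(\Delta^n)$, where $\Delta^n:\cG\to\cG^n$ is the diagonal.
\item Multiplication by $m\in\Z$ on $\cG$ acts on the summand of degree $n$ by $m^n$.
\item If $M(\cG)$ is compact, then so is $M_1(\cG)$, and $\Sym^nM_1(\cG)=0$ for large $n$.
\end{enumerate}
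Conversely, if $\cG$ is any group stack for which the algebras $M(\cG)$ and $\Sym M_1(\cG)$ are isomorphic, then $\cG$ has connected fibres.
\end{theorem}

\begin{theorem}\label{monoid}
Let $\cM$ be a monoid stack over $k$ and let $h\in\cM(k)$. Assume that for each $a\in\Pi(\cM)$ there are $b\in\Pi(\cM)$ and $n\geq0$ with $a+b=nh$. Then for every $a$
\[
\colim_nM(\cM_{a+nh})\cong\Sym\bigl(M_1(\cM^\gp)^0\bigr),
\]
where the transition maps are given by adding $h$. The isomorphism is canonical for $a=0$.
\end{theorem}

We first draw three consequences of Theorem \ref{main}.

\begin{corollary}\label{torsion}
Let $\cH\to\cG\to\cP$ be a cofibre sequence of group stacks over $S$. If $\cH$ has connected fibres and $\cP\otimes\Q=0$, then canonically
\[M(\cG)\cong\Sym M_1(\cG)\otimes M(\cP).\]
\end{corollary}

\begin{proof}
The stack $\cH_\Q=\cG_\Q$ is a filtered colimit of copies of $\cH$, so it has connected fibres. By the theorem, $M(\cH)\to M(\cH_\Q)$ is an isomorphism. The pushout of $\cG$ along $\cH\to\cH_\Q$ is $\cG_\Q\times\cP$. Lemma \ref{formal} now gives $M(\cG)\cong M(\cG_\Q)\otimes M(\cP)$. Apply the theorem to $\cG_\Q$.
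\end{proof}

\begin{remark}
For a smooth commutative group scheme $G$ of finite type, take $\cH=G^0$. This recovers the decomposition of \cite{AHP}, up to the factors $n!$. That paper also determines the exact number of nonzero summands.
\end{remark}

\begin{corollary}
Let $\cG$ have connected fibres and let $z:M(\cG)\to E$ be any morphism in $\DA(S)$, for instance a motivic cohomology class. For $g_1,\dots,g_r\in\cG(U)$, the class
\[(m_1g_1+\dots+m_rg_r)^*z\in\Hom(M(U),E)\]
is a polynomial function of $(m_1,\dots,m_r)\in\Z^r$.
\end{corollary}

\begin{proof}
As $M(U)$ is compact, the morphism $M(U)\to M(\cG)^{\otimes r}$ given by the $g_i$ factors through finitely many summands $\bigotimes_i\Sym^{n_i}M_1(\cG)$. On each of them $(m_1,\dots,m_r)$ acts by $\prod m_i^{n_i}$.
\end{proof}

\begin{corollary}
Let $\cG$ and $\cH$ have connected fibres. Every pointed map of stacks $f:\cG\to\cH$, additive or not, induces a morphism $df:M_1(\cG)\to M_1(\cH)$, compatibly with composition. In particular the underlying stack of $\cG$ determines $M_1(\cG)$.
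\end{corollary}

\begin{proof}
Let $\iota$ be the inclusion of the summand of degree one. It is primitive for the comultiplication, and hence so is $M(f)\iota$. By Theorem \ref{main}(2), a primitive morphism has no component of degree different from one. So $M(f)\iota=\iota\circ df$ for a unique $df$. Any equivalence of stacks becomes pointed after a translation.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

Call a morphism $z:\one\to E$ \emph{nilpotent} if $z^{\otimes n}=0$ for some $n$. This property is preserved by linear combinations and by composition with any $E\to E'$. If $E$ is an algebra, a nilpotent morphism is a nilpotent element of the ring $\Hom(\one,E)$.

A section $x\in\cX(U)$ gives a morphism $M(U)\to M(\cX)$. Equivalently, it gives a morphism $[x]:\one\to M(\cX)_U$ in $\DA(U)$.

\subsection{Nilpotence over an algebraically closed field}

For smooth projective varieties, the next statement is the theorem of \cite{VoNil,Voi} for zero-cycles. We follow Kimura's argument \cite{Kim}.

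\begin{proposition}\label{nilfield}
Let $\cX$ be a stack over $k$. If $x,y\in\cX(k)$ have the same class in $\Pi(\cX)$, then $[x]-[y]$ is nilpotent.
\end{proposition}

\begin{proof}
By the definition of $\Pi$ we may assume that $\cX$ is a connected smooth scheme. Any two of its points are joined by a chain of images of smooth connected affine curves. So we may assume that $\cX=C$ is the complement of $r\geq1$ points in a smooth projective curve $\bar C$ of genus $g$.

Let $\tilde M(C)$ be the fibre of $M(C)\to\one$. Consider the Gysin triangle
\[M(C)\longrightarrow M(\bar C)=\one\oplus h_1(\bar C)\oplus\Q\{1\}\longrightarrow\Q\{1\}^{\oplus r}.\]
The summand $\Q\{1\}$ is embedded diagonally. Cancelling it leaves a triangle
\[\Q(1)[1]^{\oplus(r-1)}\longrightarrow\tilde M(C)\longrightarrow h_1(\bar C).\]
The first term is killed by $\Sym^r$. The last is killed by $\Sym^{2g+1}$, by \cite[Theorem 4.2]{Kim}. Now $\Sym^n\tilde M(C)$ has a finite filtration whose graded pieces are $\Sym^i$ of the first term tensored with $\Sym^{n-i}$ of the last. Hence $\Sym^{2g+r}\tilde M(C)=0$.

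The morphism $z=[x]-[y]$ factors through $\tilde M(C)$. Its tensor powers are invariant under permutations, so they factor through the symmetric powers. Thus $z^{\otimes(2g+r)}=0$.
\end{proof}

\subsection{Nilpotence over a base}

The following lemma is an analogue of the tensor nilpotence theorem for perfect complexes \cite{Tho}.

\begin{lemma}\label{glue}
A morphism $z:\one\to E$ in $\DA(U)$ is nilpotent if its pullback to every geometric point of $U$ is nilpotent.
\end{lemma}

\begin{proof}
By (A2) we may assume that $U$ is reduced. By noetherian induction we may assume that $z$ is nilpotent on every proper closed subscheme. Let $\eta$ be a generic point of $U$. Some power $z^{\otimes a}$ vanishes over an algebraic closure of $\kappa(\eta)$. By (A3) it vanishes over a finite extension, by (A4) over $\eta$, and by (A3) again on a nonempty open subscheme $j:V\to U$.

Let $i$ be the inclusion of the complement, and choose $b$ with $i^*z^{\otimes b}=0$. By localization, $z^{\otimes a}$ factors through $i_*\one$, and $z^{\otimes b}$ factors through $j_!j^*E^{\otimes b}$. The tensor product of these two objects is zero. Hence $z^{\otimes(a+b)}=0$.
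\end{proof}

\begin{proposition}\label{nil}
Let $\cX$ be a stack over $S$ with connected fibres, $R$ an algebra in $\DA(S)$, and $\psi:\cX\to\ul R$ any map of stacks. For all $x,y\in\cX(U)$, the element $\psi(x)-\psi(y)$ of the ring $\pi_0R(U)$ is nilpotent.
\end{proposition}

\begin{proof}
Let $\bar u$ be a geometric point of $U$ and $\bar s$ its composite with $U\to S$. The pullback of $[x]-[y]$ to $\bar u$ is the difference of two points of $\bar s^*\cX$. It is nilpotent by Proposition \ref{nilfield}. By Lemma \ref{glue}, $[x]-[y]$ is nilpotent. Its image under the morphism $M(\cX)\to R$ adjoint to $\psi$ is $\psi(x)-\psi(y)$.
\end{proof}

\subsection{Groups}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $R$ be an algebra, and let $N\subset\ul R$ be the substack of sections whose class in $\pi_0R(U)$ is nilpotent. Apply Proposition \ref{nil} with $y=0$. Every homomorphism $\cG\to(\ul R,+)$ then lands in $N$, and every homomorphism $\cG\to(\ul R,\times)$ lands in $1+N$. Over each $U$, both $N$ and $1+N$ are unions of path components. So \eqref{mult}, \eqref{add} and Proposition \ref{log} give
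\begin{align*}
\Map_\alg(M(\cG),R)&=\Map_\mon(\cG,1+N)\\
&\overset{\log}{\simeq}\Map_\mon(\cG,N)=\Map_\alg(\Sym M_1(\cG),R),
\end{align*}
naturally in $R$ and $\cG$. The Yoneda lemma provides $\varphi$.

Let $f:T\to S$ be a morphism and $R$ an algebra over $T$. The logarithm is defined sectionwise, so adjunction identifies the displayed equivalence for $(f^*\cG,R)$ with the one for $(\cG,f_*R)$. This is the compatibility with pullback.

Both sides of $\varphi$ turn direct sums of group stacks into coproducts of algebras, and both comultiplications are induced by the diagonal $\cG\to\cG\oplus\cG$. So naturality gives the compatibility with comultiplication.

(2) Put $E=M_1(\cG)$. We first treat $n=1$. Let $R=\one\oplus E$ be the trivial square zero extension. The component of degree one of $\varphi$ is adjoint to the composite
\[\cG\xrightarrow{\ \alpha\ }\ul E\longrightarrow N\xrightarrow{\ \exp\ }1+N\longrightarrow\ul E.\]
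The presheaf of algebras $R(-)$ receives a map from the trivial square zero extension $\Q\oplus E(-)$. Hence the endomorphism of $\ul E$ in this composite comes from a natural endomorphism of the functor $\Omega^\infty$ on $D(\Q)$. That functor is corepresented by $\Q$, so the endomorphism is determined by its value on $1\in\Q$. It is the identity, because $\exp(\epsilon)=1+\epsilon$ in $\Q[\epsilon]/\epsilon^2$.

In $\Sym E$, the projection to degree $n$ is $1/n!$ times the $n$-fold comultiplication followed by the projection to degree one in each factor. Since $\varphi$ respects comultiplication, the formula follows for all $n$.

(3) The functor $M_1$ is additive and $\varphi$ is natural.

(4) The identity of a compact direct sum factors through finitely many summands.

For the converse, Lemma \ref{formal} allows us to assume $S=\Spec k$. Put $\Pi=\Pi(\cG)$. Take $R=A\otimes\one$, with $A$ an ordinary commutative $\Q$-algebra, so that $\ul R$ is the constant sheaf $A$. The spaces \eqref{mult} and \eqref{add} are then $\Hom(\Pi,A^\times)$ and $\Hom(\Pi,A)$. Thus the hypothesis makes the group ring $\Q[\Pi]$ isomorphic to the polynomial ring $\Sym(\Pi_\Q)$. The latter has only constant units, so $\Pi=0$.
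\end{proof}

\subsection{Monoids}

\begin{proof}[Proof of Theorem \ref{monoid}]
Put $\cG=\cM^\gp$. We claim that
\begin{equation}\label{completion}
M(\cM)[h^{-1}]\longrightarrow M(\cG)
\end{equation}
is an isomorphism. By \eqref{mult}, algebra maps from the source to $R$ are homomorphisms $\psi:\cM\to(\ul R,\times)$ for which $\psi(h)$ is a unit. Maps from the target are those for which all values of $\psi$ are units. We show that these conditions agree.

Suppose that $\psi(h)$ is a unit. Given $x\in\cM(k)$, choose $y\in\cM(k)$ such that $x+y$ lies in the component of some $nh$. By Proposition \ref{nilfield}, $\psi(x)\psi(y)-\psi(h)^n$ is nilpotent. So $\psi(x)$ is a unit. Next let $x\in\cM(U)$. As $R(U)$ is a product over the components of $U$, we may take $U$ connected. For $u\in U(k)$, the family $x$ and the constant family $x(u)$ lie in the same component of $\cM$. By Proposition \ref{nil}, $\psi(x)-\psi(x(u))$ is nilpotent. So $\psi(x)$ is a unit, and the claim is proved.

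Let $\cM_\infty$ be the colimit of $\cM\to\cM\to\cdots$ along addition of $h$. The morphism \eqref{completion} is the motive of the natural map $\cM_\infty\to\cG$. By Lemma \ref{components} and the hypothesis on $h$, this map is bijective on $\Pi$. The motive of a stack is the direct sum of the motives of its components, by Lemma \ref{components}(3) and (A1). So \eqref{completion} is an isomorphism on each component. The component of $a$ in $\cM_\infty$ is $\colim_n\cM_{a+nh}$. Therefore
\[\colim_nM(\cM_{a+nh})\cong M(\cG_a)\cong M(\cG_0),\]
the second isomorphism being a translation. Theorem \ref{main} and Lemma \ref{neutral} finish the proof.
\end{proof}

\section{Chow varieties}\label{s:chow}

In this section and the next, $k$ has characteristic zero. We write $E^\eff$ for the effective cover of a motive $E$, see (A6).

Let $X$ be an integral projective variety of dimension $d$, with a fixed projective embedding, and let $0\leq r\leq d$. Let $\cC$ be the disjoint union over all degrees of the Chow varieties of effective $r$-cycles on $X$. Its connected components $\cC_a$ are projective schemes. By Lemma \ref{singular}, their motives as stacks are their usual motives. Let $h$ be the cycle cut out on $X$ by $d-r$ general hyperplanes.

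\begin{definition}
Put $L_r(X)=\bigl((M(X)\{-r\})^\eff\bigr)^0$.
\end{definition}

The universal morphism required by this notation exists by the following proof and Lemma \ref{neutral}.

\begin{theorem}\label{chow}
For every component $\cC_a$ there is an isomorphism
\[\colim_nM(\cC_{a+nh})\cong\Sym L_r(X).\]
Consequently, for every $i\geq0$,
\[\colim_n\CH_i(\cC_{a+nh})_\Q\cong\bigoplus_{m\geq0}\Hom\bigl(\Q\{i\},\Sym^mL_r(X)\bigr).\]
\end{theorem}

\begin{proof}
For smooth $U$, the monoid $\cC(U)$ is the monoid of effective cycles on $U\times X$ that are equidimensional of relative dimension $r$ over $U$, see \cite[\S I.3]{Kol} or \cite[\S4.4]{SV}. So $\cC^\gp$ is the presheaf $z_{\mathrm{equi}}(X,r)$. By (A6) and (A7),
\[M_1(\cC^\gp)=(M(X)\{-r\})^\eff.\]

It remains to check the hypothesis of Theorem \ref{monoid}. It suffices to do so for the class of an integral subvariety $Z$. For large $e$ there are $d-r$ forms of degree $e$ that vanish on $Z$ and meet $X$ properly. All tuples of such degree meeting $X$ properly form an open subset $T$ of an affine space, and their intersection cycles define a morphism $T\to\cC$. One of its values is $Z+Z'$ with $Z'$ effective. Another, given by powers of linear forms, is $e^{d-r}h$. Since $T$ is connected, the hypothesis holds.

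For the second formula, $\Q\{i\}$ is compact, and $\Hom(\Q\{i\},M(Y))=\CH_i(Y)_\Q$ for projective $Y$.
\end{proof}

For $a=0$ the group $A=\colim_n\CH_0(\cC_{nh})_\Q$ is a ring under the Pontryagin product. Let $I$ be the ideal of classes of degree zero. The next result extends to all Chow varieties a filtration studied by Bloch \cite{Blo} and Beauville \cite{Bea} for abelian varieties.

\begin{corollary}
The ring $A$ has a canonical grading with $I^m=\bigoplus_{j\geq m}A_j$. In particular $\bigcap_mI^m=0$. The quotient $I/I^2$ is the subspace of algebraically trivial classes in $\CH_r(X)_\Q$.
\end{corollary}

\begin{proof}
Put $A_j=\Hom(\one,\Sym^jL_r(X))$. The ring $A$ is spanned by classes of points $x$, and by Theorem \ref{main}(2) such a class has components $\alpha(x)^j/j!$. So $A$ is generated by $A_1$, which gives the first assertions. The group $\Pi(\cC^\gp)$ is the group of $r$-cycles modulo algebraic equivalence. By Lemma \ref{neutral}, $A_1$ is the kernel of $\CH_r(X)_\Q\to\Pi(\cC^\gp)_\Q$.
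\end{proof}

\begin{corollary}
Let $X$ be smooth and rationally connected, and let $r=1$. Then $\colim_nM(\cC_{a+nh})$ is a direct sum of Chow motives, each a summand of a Tate twist of a power of $M(X)$.
\end{corollary}

\begin{proof}
The decomposition of the diagonal \cite{BS} gives $M(X)=\one\oplus N\{1\}$, with $N$ an effective Chow motive. By (A5), $\Q\{-1\}^\eff=0$. Hence $L_1(X)=N^0$, which is a summand of $N$ by Lemma \ref{neutral}.
\end{proof}

\begin{example}
For $X=\mathbb P^d$ we get $L_r(X)=\bigoplus_{i=1}^{d-r}\Q\{i\}$. The stable Chow groups then form a polynomial ring with one generator in each dimension $1,\dots,d-r$, in agreement with the homology found in \cite{Law}.

For a smooth cubic threefold with intermediate Jacobian $J$, we get $L_1(X)=M_1(J)\oplus\Q\{1\}\oplus\Q\{2\}$. The stable Chow variety of curves has the motive of $J\times B\mathrm{GL}_2$.
\end{example}

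\section{Perfect complexes}\label{s:perf}

Let $X$ be smooth, projective and connected of dimension $d$. Let $\cM$ be the stack sending $U$ to the space of objects of $\Perf(X\times U)$. It is a monoid stack under direct sum.

\begin{theorem}\label{perf}
For every component $\cM_a$ we have
\[
M(\cM_a)\cong\Sym\Bigl(\ \bigoplus_{r=0}^{d-1}L_r(X)\ \oplus\ \bigoplus_{i\geq1}M(X)\{i\}\Bigr).
\]
\end{theorem}

Let $K_X$ be the group stack $U\mapsto K(X\times U)$. The argument for the next lemma is due to Blanc \cite{Bla}.

\begin{lemma}\label{rees}
The morphism $M_1(\cM^\gp)\to M_1(K_X)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mathcal S_\bullet$ be Waldhausen's construction. Thus $\mathcal S_n$ is the monoid stack of sequences $F_1\to\dots\to F_n$ of perfect complexes, and $|\mathcal S_\bullet|=K_X[1]$. Its $1$-skeleton, formed in monoid stacks, is the bar construction $\cM^\bullet$, with realization $\cM^\gp[1]$.

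The map $\cM^n\to\mathcal S_n$ sends a tuple to its split filtration. Taking graded pieces is a left inverse. The Rees construction deforms a filtered object over $\A^1$, functorially, to its associated graded. So the left inverse is also a right inverse up to $\A^1$-homotopy.

Hence $\cM^n\to\mathcal S_n$ becomes a sectionwise equivalence after applying the functor $\Sing\cX=|\cX(-\times\Delta^\bullet)|$. This functor commutes with realizations, so the same holds for $\cM^\gp[1]\to K_X[1]$. Finally, $M_1$ inverts $\cG\to\Sing\cG$ for every group stack $\cG$, by $\A^1$-invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perf}]
The cones of $t\cdot\mathrm{id}_F$, for $t\in\A^1$, join $F\oplus F[1]$ to $0$. So $\Pi(\cM)$ is a group, and Theorem \ref{monoid} applies with $h=0$. Together with Lemma \ref{rees} it gives
\[M(\cM_a)\cong\Sym\bigl(M_1(K_X)^0\bigr).\]
By (A5) and Poincar\'e duality,
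\[
K(X\times U)\otimes\Q\simeq\bigoplus_{j\geq0}\RHom\bigl(M(U),M(X)\{j-d\}\bigr),
\]
naturally in $U$. Applying $\rho$ and (A6), we obtain
\[M_1(K_X)=\bigoplus_{j\geq0}(M(X)\{j-d\})^\eff.\]
Now apply $(-)^0$ to each term. The term $j=0$ is $\one$ and contributes nothing. The terms $1\leq j\leq d$ contribute $L_{d-j}(X)$. For $j>d$ the motive $M(X)\{j-d\}$ is effective, and by (A5) it has no nonzero morphism to any $V\otimes\one$. So it is unchanged.
\end{proof}

\begin{example}
For a curve $C$ with Jacobian $J$ the formula reads
\[M(J)\otimes M(B\mathbb G_m)\otimes\bigotimes_{i\geq1}\Sym(M(C)\{i\}).\]
Keeping only the factors with $i<n$ gives the motive of a component of the stack of rank $n$ bundles \cite{HPL}.

For a surface, the identity $\Q(1)[1]=\mathbb G_m\otimes\Q$ gives $L_1(X)=M_1(\mathrm{Pic}^0_X)\oplus\Q\{1\}$, and $L_0(X)$ is the reduced motive of $X$. So for every surface $M(\cM_a)$ is a direct sum of Chow motives.
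\end{example}

\appendix

\section{Results quoted from the theory of motives}\label{a:facts}

For (A1)--(A4) see \cite[\S3]{AyEt} and \cite[\S14.3 and Theorem 16.2.18]{CD}.

\begin{enumerate}
\item[(A1)] The category $\DA(S)$ is compactly generated, and $M(U)$ is compact for $U\in\Sm/S$. The functors $M$ and $\rho$ invert \'etale local equivalences and $\A^1$-equivalences.

\item[(A2)] For a closed immersion $i$ with open complement $j$ there is a triangle $j_!j^*\to\mathrm{id}\to i_*i^*$, and $i_*E\otimes j_!F=0$. Pullback to the reduced subscheme is an equivalence.

\item[(A3)] Let $T=\lim T_\lambda$ be a cofiltered limit of $S$-schemes with affine transition maps. Then $\Hom(\one,E_T)=\colim\Hom(\one,E_{T_\lambda})$ for $E\in\DA(S)$. The case of compact $E$ implies the general one by (A1).

\item[(A4)] Pullback along a finite field extension is faithful. Indeed, in the separable case there is a trace, and in the purely inseparable case pullback is an equivalence.

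\item[(A5)] The category $\DA(k)$ is Voevodsky's category $\DM(k)$ with rational coefficients, and contains Chow motives. For smooth $U$, the complex $\RHom(M(U),\Q(j))$ is zero if $j<0$. For $j=0$ it is the space of locally constant functions $U\to\Q$. Moreover $K(U)\otimes\Q\simeq\bigoplus_{j\geq0}\RHom(M(U),\Q\{j\})$, naturally in $U$. See \cite{VoTri} and \cite[\S\S14.2, 16.1]{CD}.

\item[(A6)] Let $k$ have characteristic zero. Forgetting transfers identifies $\DM^\eff(k)$ with effective \'etale motives without transfers \cite[Annexe B]{AyGal}, and $\DM^\eff(k)\to\DM(k)$ is fully faithful \cite{VoCan}. Thus $\rho$ is a localization followed by a full embedding. It follows that $\rho(E(-))=E^\eff$, the image of $E$ under the right adjoint of that embedding. It also follows that $\rho$ sends a presheaf with transfers to its Suslin complex.

\item[(A7)] For projective $X$ in characteristic zero, the Suslin complex of the presheaf $z_{\mathrm{equi}}(X,r)\otimes\Q$ is the internal Hom from $\Q\{r\}$ to $M(X)$ in $\DM^\eff(k)$. This is $(M(X)\{-r\})^\eff$. Also $\Hom(\Q\{r\},M(X))=\CH_r(X)_\Q$. See \cite[\S4.2]{VoTri}.
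\end{enumerate}

\begin{lemma}\label{singular}
Let $k$ have characteristic zero and let $Y$ be a separated $k$-scheme of finite type. The motive of the stack represented by $Y$ on $\Sm/k$ is the Voevodsky motive of $Y$.
\end{lemma}

\begin{proof}
For any motive $E$, the presheaf $Y\mapsto\Map(M(Y),E)$ formed with Voevodsky motives is a cdh hypersheaf \cite[\S4.1]{VoTri}, \cite[Theorem 14.3.4]{CD}. By resolution of singularities, every $Y$ has a cdh cover by smooth schemes. A hypersheaf is the right Kan extension of its restriction to any full subcategory that covers all objects \cite[Appendix A]{Aok}. Hence
\[\Map(M(Y),E)=\lim_{U\to Y}\Map(M(U),E),\]
with $U$ smooth. The right side is the space of maps from the motive of the stack to $E$.
\end{proof}

\section{The logarithm}\label{a:log}

For an algebra $A$ in $D(\Q)$, let $N(A)\subset\Omega^\infty A$ be the union of the path components that are nilpotent in $\pi_0A$. It is a group under addition, and $1+N(A)$ is a group under multiplication. The following is the usual isomorphism between the formal multiplicative and additive groups. We give the proof because we need all higher coherences.

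\begin{proposition}\label{log}
There is an equivalence of $E_\infty$-groups $\log:1+N(A)\to N(A)$, natural in $A$, which on $\pi_0$ is given by the usual power series.
\end{proposition}

\begin{proof}
For a finite set $I$, let $P_I=\Q[x_i:i\in I]$ and let $\hat P_I$ be the ring of formal power series. In characteristic zero $P_I$ is a free algebra, so $\Map(P_I,A)=(\Omega^\infty A)^I$.

Suppose that $P_I\to A$ sends every $x_i$ to a nilpotent element. A power of each $x_i$ then acts by zero on $A$, so $A$ is complete for the ideal $(x_i)_{i\in I}$. Completion of $P_I$-modules is a localization compatible with the tensor product, and it sends $P_I$ to $\hat P_I$ \cite[\S7.3]{Lur}. So the space of extensions to an algebra map $\hat P_I\to A$ is contractible. Writing $\Map^{\mathrm{nil}}$ for the maps that send all variables to nilpotent elements, we get
\[\Map^{\mathrm{nil}}(\hat P_I,A)\simeq N(A)^I.\]

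Let $F$ be a commutative one-dimensional formal group law over $\Q$. A map of finite pointed sets $f:I_+\to J_+$ defines a ring homomorphism $\hat P_J\to\hat P_I$, sending $x_j$ to the $F$-sum of the $x_i$ with $f(i)=j$. This is a diagram of ordinary rings. It preserves the nilpotence condition, since a series without constant term lies in the ideal of the variables. Thus
\[I_+\longmapsto\Map^{\mathrm{nil}}(\hat P_I,A)\]
is an $E_\infty$-monoid $N_F(A)$, functorial in $A$ and in isomorphisms of $F$.

The additive and multiplicative $E_\infty$-structures on $\Omega^\infty A$ are natural in $A$. By the Yoneda lemma they are corepresented by diagrams of the rings $P_I$. Mapping spaces between these rings are discrete, so the diagrams are given by the usual formulas for sums and products. Hence $N_F(A)=N(A)$ for $F=x+y$, and $N_F(A)=1+N(A)$ for $F=x+y+xy$. The series $\log(1+x)$ is an isomorphism from the second law to the first.
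\end{proof}

\end{document}
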